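\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\large\bf AN ASYMPTOTICALLY SHARP TOPOLOGICAL FORM OF\\
COLIN DE VERDI\`ERE'S COLOURING CONJECTURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small
{\bf Abstract.}
We show that every graph $G$ has chromatic number, and even list chromatic number, at most $(1+o(1))\sigma(G)$ as $\sigma(G)\to\infty$. The coefficient $1$ is best possible.
(Here $\sigma$ is the topological counterpart, due to van der Holst and Pendavingh, of the Colin de Verdi\`ere parameter $\mu$. The planar graphs are those with $\sigma\leq 3$, and the flat graphs are those with $\sigma\leq 4$.)

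So the recently disproved conjecture $\chi(G)\leq\mu(G)+1$ becomes asymptotically true when $\mu$ is replaced by $\sigma$. We obtain the same conclusion for the graph complement conjecture of Kotlov, Lov\'asz, and Vempala.

}

\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G=(V,E)$, we write $\chi(G)$ for the chromatic number, $\tw(G)$ for the tree-width, and $h(G)$ for the largest order of a complete minor. The {\em list chromatic number} $\chi_\ell(G)$ is the least $K$ such that $G$ can be properly coloured whenever each vertex is given its own list of $K$ colours. So $\chi(G)\leq\chi_\ell(G)$.

Colin de Verdi\`ere \cite{CdV} defined $\mu(G)$ by maximizing the corank over the symmetric $V\times V$ matrices that are negative on edges, zero on the other off-diagonal positions, and have one negative eigenvalue and the Strong Arnold Property. Van der Holst and Pendavingh \cite{HP} introduced a topological counterpart $\sigma(G)$. Roughly, it is the least $k$ such that each cell complex with 1-skeleton $G$ can be mapped to $\R^k$ so that disjoint cells of complementary dimension cross an even number of times (see Section \ref{s:odd}). Both parameters are minor-monotone, both have value $n-1$ on $K_n$, and
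\begin{equation}
\begin{array}{rl}
\text{(i)}&\sigma(G)\leq 2\iff\mu(G)\leq 2\iff G\text{ is outerplanar},\\
\text{(ii)}&\sigma(G)\leq 3\iff\mu(G)\leq 3\iff G\text{ is planar},\\
\text{(iii)}&\sigma(G)\leq 4\iff\mu(G)\leq 4\iff G\text{ is flat (linklessly embeddable)};
\end{array}
\end{equation}
see \cite{CdV,HP,LS} and the survey \cite{survey}. Kalu\v{z}a and Tancer \cite{KT} proved that $\mu(G)\leq\sigma(G)$ for all $G$. Hence each of the following statements implies the next, and each contains the four colour theorem:
\begin{equation}\label{e:three}
\begin{array}{rll}
\text{(i)}&\chi(G)\leq h(G)&\text{(Hadwiger's conjecture)},\\
\text{(ii)}&\chi(G)\leq\mu(G)+1&\text{(Colin de Verdi\`ere's conjecture)},\\
\text{(iii)}&\chi(G)\leq\sigma(G)+1.&
\end{array}
\end{equation}

Statements (i) and (ii) were recently disproved by OpenAI \cite{O1,O2}. In fact, (ii) remains false if the Strong Arnold Property is dropped from the definition of $\mu$. On the positive side, Norin and Steiner \cite{NS} proved $\chi(G)=O(h(G))$, and OpenAI \cite{O3} proved $\chi_\ell(G)=O(h(G))$. This gives bounds linear in $\sigma(G)$, with large coefficients; for instance, \cite{thirty} gives $\chi(G)\leq 30(\sigma(G)+1)$. For list colouring, no coefficient below $2$ can be reached by way of $h(G)$, as Steiner \cite{St} found graphs with $\chi_\ell(G)\geq(2-o(1))h(G)$.

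We prove that (\ref{e:three})(iii) holds asymptotically, also for list colouring:
\begin{equation}\label{e:main}
\text{if $\sigma(G)\leq k$, then }\ \chi_\ell(G)\leq k+O\Big(\frac{k\log\log k}{\log k}\Big).
\end{equation}
There is no condition on the number of vertices. Complete graphs show that the main term is sharp.

The principal step is a structural result: any graph $G$ on $n$ vertices is the union of a graph of tree-width at most $\sigma(G)+O(n^{24/25})$ and a graph of maximum degree at most $n^{24/25}$. This also implies
\begin{equation}\label{e:compl}
\sigma(G)+\sigma(\overline G)\geq n-O(n^{24/25}),
\end{equation}
an asymptotic form, for $\sigma$, of the conjecture $\mu(G)+\mu(\overline G)\geq n-2$ of Kotlov, Lov\'asz, and Vempala \cite{KLV}.

Our starting point is the property of nullspace embeddings on which Schrijver and Sevenster \cite{SS} base their study of 4-connected flat graphs. By a lemma of van der Holst \cite{vdH}, if a hyperplane is spanned by vertices of the nullspace embedding of a connected graph, then the vertices on either side of it induce a connected subgraph. We keep this connectivity, but dispense with the matrix and with linearity.

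The exact inequality (\ref{e:three})(iii) remains open. Adding a vertex adjacent to all others increases both $\chi$ and $\sigma$ by one (for graphs with an edge; see \cite{HP}). So proving it for large $\sigma$ is the same as proving it for all $\sigma$, the four colour theorem included. We also do not know whether each graph has a vertex of degree at most $(1+o(1))\sigma(G)$.

\section{Odd maps and connected sets}\label{s:odd}

Call $U\subseteq V$ {\em connected} if $G[U]$ is nonempty and connected. The {\em components} of $U$ are its maximal connected subsets. For $y\in\R^V$, let $\supp_+(y):=\{v\mid y_v>0\}$ and $y(U):=\sum_{v\in U}y_v$. The set of neighbours of $v$ is $N(v)$, and logarithms are natural.

Let $\Sp^{d-1}$ be the unit sphere in $\R^d$. A map $f$ on $\Sp^{d-1}$ is {\em odd} if it is continuous and $f(-x)=-f(x)$ for all $x$. Define $\tau(G)$ to be the largest $d\geq 0$ for which there is
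\begin{equation}\label{e:tau}
\text{an odd map $f:\Sp^{d-1}\to\R^V$ with $\supp_+(f(x))$ connected for each $x$.}
\end{equation}
Restricting to linear maps gives the parameter $\lambda(G)$ of van der Holst, Laurent, and Schrijver \cite{HLS}. The parameter $\tau$ is minor-monotone: given $f$ for a minor of $G$, copy each coordinate to all vertices of its branch set, and put $0$ elsewhere.

We recall from \cite{HP} what we need about $\sigma$. Let $\CC$ be a CW complex with 1-skeleton $G$, and let $\CC[U]$ be its largest subcomplex with vertex set $U$. Then $\CC$ is a {\em closure} of $G$ if all homotopy groups of $\CC[U]$ vanish for each connected $U$. Every graph has a closure. Two cells are {\em nonadjacent} if they lie in disjoint subcomplexes. A map $\theta:\CC\to\R^k$ in general position is {\em even} if for any two nonadjacent cells $a,b$, the images are disjoint if $\dim a+\dim b<k$, and have even intersection number if $\dim a+\dim b=k$. Then $\sigma(G)$ is the least $k$ for which the closures of $G$ have an even map to $\R^k$.

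The following extends the inequality $\lambda(G)\leq\sigma(G)$ of \cite{HP}. The use of Borsuk's theorem in this context goes back to Lov\'asz and Schrijver \cite{LS}.

\begin{proposition}\label{p:sigma}
$\tau(G)\leq\sigma(G)$.
\end{proposition}

\begin{proof}
Let $k:=\sigma(G)$, and let $\theta:\CC\to\R^k$ be an even map of a closure. Suppose that (\ref{e:tau}) holds for some $d>k$; by restriction, we can take $d=k+1$. Then $G$ has at least two vertices, so $k\geq 1$.

Let $\mathcal O$ be the simplicial complex whose simplices are the chains $U_0\subset\cdots\subset U_j$ of connected sets. As $\CC$ is a closure, induction on the skeleta gives a continuous map $\mathcal O\to\CC$ sending each such simplex into $\CC[U_j]$. For connected $U$ and $x\in\Sp^k$, let $\rho_U(x)$ be the positive part of
\[
\min\{f_v(x)\mid v\in U\}-\max\big(\{0\}\cup\{f_v(x)\mid v\notin U\}\big).
\]
The sets $U$ with $\rho_U(x)>0$ form a chain with largest member $\supp_+(f(x))$. So after scaling to sum $1$, the $\rho_U$ are the barycentric coordinates of a continuous map $\Sp^k\to\mathcal O$. Composition gives $\phi:\Sp^k\to\CC$ with $\phi(x)\in\CC[\supp_+(f(x))]$ for all $x$.

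Take a finite subcomplex containing the image of $\phi$, and let $\DD$ be the complex of all products $a\times b$ of its nonadjacent cells. Then $\psi(x):=(\phi(x),\phi(-x))$ maps $\Sp^k$ to $\DD$, equivariantly with respect to exchanging the factors. By equivariant cellular approximation, we can assume that $\psi$ maps the equator $\Sp^{k-1}$ into the $(k-1)$-skeleton $\DD'$ of $\DD$.

The map $g(p,p'):=\theta(p)-\theta(p')$ sends $\DD'$ to $\R^k\setminus\{0\}$. Its degree on the boundary of a $k$-cell $a\times b$ equals, modulo $2$, the intersection number of $a$ and $b$. So this degree is even. The class of $\psi(\Sp^{k-1})$ in $\widetilde H_{k-1}(\DD';\mathbb Z_2)$ vanishes in $\DD$, and hence is a sum of boundaries of $k$-cells. So the odd map $g\circ\psi:\Sp^{k-1}\to\R^k\setminus\{0\}$ has even degree, contradicting Borsuk's theorem.
\end{proof}

From now on we work with $\tau$ only. The proof of (\ref{e:main}) has three parts, given in the next three sections. Informally, if $\tau(G)\leq k$, then
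\begin{equation}\label{e:plan}
\begin{array}{rl}
\text{(i)}&\text{subgraphs on at most $k^{51/50}$ vertices nearly have tree-width at most $k$;}\\
\text{(ii)}&\text{one of these subgraphs has a small boundary;}\\
\text{(iii)}&\text{it contains a set $C\neq\emptyset$ such that colourings of $G-C$ extend to $G$.}
\end{array}
\end{equation}

Two lemmas will produce the odd maps. The first says that it suffices to select one component in a stable way.

\begin{lemma}\label{l:select}
Let $y:\Sp^{d-1}\to\R^V$ be odd. For each $x$, let $A_x$ be a component of $\supp_+(y(x))$, such that $A_x\subseteq A_{x'}$ for all $x'$ close enough to $x$. Then $\tau(G)\geq d$.
\end{lemma}

\begin{proof}
The set $O_v:=\{x\mid v\in A_x\}$ is open and disjoint from $-O_v$. Let $g_v(x)$ be the distance from $x$ to $\Sp^{d-1}\setminus O_v$, and let $f_v(x):=g_v(x)-g_v(-x)$. Then $f$ is odd and $\supp_+(f(x))=A_x$.
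\end{proof}

The second is a parametrized form of the rounding argument familiar from Beck and Fiala \cite{BF}. For $y\in[-1,1]^V$, let $Z_y$ be the set of vertices $v$ with $|y_v|<1$.

\begin{lemma}\label{l:cube}
Let $L$ be a subspace of $\R^V$ of codimension at most $r$, and let $d\geq 1$. Then there is an odd map $\Sp^{d-1}\to L\cap[-1,1]^V$ such that $|Z_y|\leq d+r-1$ for each $y$ in its image.
\end{lemma}

\begin{proof}
Let $\Pi$ be the centrally symmetric polytope $L\cap[-1,1]^V$. For each $j$ there is an odd map from $\Sp^j$ to the union of the faces of $\Pi$ of dimension at most $j$. For $j=0$, take a vertex and its negative. Given the map on $\Sp^{j-1}$, extend it to a map from the upper hemisphere of $\Sp^j$ into the convex set $\Pi$. Push this extension into the $j$-skeleton by cellular approximation, keeping it fixed on $\Sp^{j-1}$, and extend it oddly to the lower hemisphere.

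Now take $j=d-1$. The smallest face of $\Pi$ containing $y$ has dimension $\dim(L\cap\R^{Z_y})\geq|Z_y|-r$, which gives the bound.
\end{proof}

\section{Odd maps and tree-width}\label{s:tw}

Let $n:=|V|\geq 1$. Consider $y\in[-1,1]^V$, with positive part $p$, that is, $p_v=\max\{y_v,0\}$. Say that a vertex $v\in V$ {\em follows} a component $A$ of $\supp_+(y)$ if
\begin{equation}\label{e:follow}
p(N(v)\cap A)>\tfrac12\,p(N(v)).
\end{equation}
Each vertex follows at most one component. Let $F_y$ be the set of edges of $G-Z_y$ whose ends do not follow a common component. A few linear equations force $F_y$ to be small:

\begin{lemma}\label{l:follow}
Let $0<\gamma\leq 1$ and $r:=\lceil 2\gamma^{-6}\rceil$. There is a subspace $L$ of $\R^V$ of codimension at most $r$ such that $|F_y|\leq 6\gamma n^2$ for each $y\in L\cap[-1,1]^V$.
\end{lemma}

\begin{proof}
The positive semidefinite form
\[
Q(y):=\sum_{a,b\in V}y(N(a)\cap N(b))^2+n\sum_{a\in V}y(N(a))^2
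\]
has trace at most $2n^3$. Let $L$ be the orthogonal complement of $r$ orthogonal eigenvectors belonging to its $r$ largest eigenvalues (and $L:=\{0\}$ if $r\geq n$). For $y\in L\cap[-1,1]^V$ we have $Q(y)\leq 2n^4/r\leq\gamma^6n^4$. By Cauchy--Schwarz,
\begin{equation}\label{e:disc}
\sum_{a,b}|y(N(a)\cap N(b))|\leq\gamma^3n^3
\quad\text{and}\quad
\sum_a|y(N(a))|\leq\gamma^3n^2.
\end{equation}

Let $\bar y:=2p-y$, so that $\bar y_v=|y_v|$, and let $d_v:=p(N(v))$. The degree of $v$ in $G-Z_y$ is at most $\bar y(N(v))=2d_v-y(N(v))$. So by (\ref{e:disc}), at most $3\gamma n^2$ edges of $G-Z_y$ have an end $v$ with $d_v\leq\gamma n$.

To count the other edges in $F_y$, consider the symmetric bilinear form
\[
\Phi(s,t):=\sum p_a\,s_u\,t_v\,p_b,
\]
where the sum ranges over all walks $a,u,v,b$ in $G$ with $a$ and $b$ in different components of $\supp_+(y)$. Then $\Phi(p,p)=0$. For $t\in[-1,1]^V$, summing over $u$ first gives
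\[
|\Phi(y,t)|\leq n\sum_{a,v}|y(N(a)\cap N(v))|\leq\gamma^3n^4.
\]
Hence
\begin{equation}\label{e:phi}
\Phi(\bar y,\bar y)=4\Phi(p,p)-2\Phi(p,y)-\Phi(y,\bar y)\leq 3\gamma^3n^4.
\end{equation}

Let $uv\in F_y$ with $d_u,d_v>\gamma n$. For each component $A$ of $\supp_+(y)$, put $\alpha_A:=p(N(u)\cap A)/d_u$ and $\beta_A:=p(N(v)\cap A)/d_v$. Then $\sum_A\alpha_A\beta_A\leq\frac12$. This is clear if all $\alpha_A\leq\frac12$. If some $\alpha_A>\frac12$, then $\beta_A\leq\frac12$, and the sum is at most $\alpha_A\beta_A+(1-\alpha_A)(1-\beta_A)\leq\frac12$.

As $\bar y_u=\bar y_v=1$, each of the two orientations of $uv$ therefore contributes at least $\frac12d_ud_v$ to $\Phi(\bar y,\bar y)$. By (\ref{e:phi}), there are at most $3\gamma n^2$ such edges.
\end{proof}

To select a component we use the theorem of Seymour and Thomas \cite{ST}: if a graph has tree-width at least $W$, then it has a bramble such that no set of at most $W$ vertices meets all its members. (A {\em bramble} is a collection of connected sets, any two of which have a connected union.) We obtain (\ref{e:plan})(i) in the following form.

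\begin{proposition}\label{p:tw}
Each graph $G$ on $n\geq 1$ vertices has a set $F$ of edges such that each vertex is incident with at most $n^{24/25}$ edges in $F$ and
\[
\tw(G-F)<\tau(G)+95\,n^{24/25}.
\]
\end{proposition}

\begin{proof}
Put $\eps:=n^{-1/25}$ and $\gamma:=\eps^4$. Take $L$ and $r=\lceil 2\eps n\rceil$ as in Lemma \ref{l:follow}, and define
\[
M:=\lceil\eps^3n\rceil,\qquad z:=\tau(G)+r,\qquad W:=M(z+1)+\lceil 12\gamma n^2\rceil+n.
\]
Since $r+1\leq 4\eps n$, $(n+1)/M\leq 2\eps n$, $M\leq 2\eps^3n$, and $\tau(G)\leq n$, we have
\begin{equation}\label{e:W}
W/M\leq\tau(G)+18\eps n\quad\text{and}\quad W\leq 38\eps^3n^2.
\end{equation}
Make a graph $G^*$ by replacing each vertex $v$ by a clique $K_v$ of size $M$, and each edge $e=uv$ by a single vertex $e$ with neighbourhood $K_u\cup K_v$. We first show
\begin{equation}\label{e:star}
\tw(G^*)<W.
\end{equation}

Suppose not, and take a bramble in $G^*$ as above. For $|X|\leq W$, the members disjoint from $X$ all lie in one component $\beta(X)$ of $G^*-X$. If $X\subseteq X'$ and $|X'|\leq W$, then $\beta(X')\subseteq\beta(X)$. Call $X$ {\em small} if it consists of at most $z$ of the cliques $K_v$ and at most $12\gamma n^2$ elements of $E$. If $X$ is small, then $\beta(X)$ contains at least two of the cliques. For otherwise $|\beta(X)|\leq M+n$, and $X\cup\beta(X)$ would be a set of size at most $W$ meeting all members of the bramble.

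Apply Lemma \ref{l:cube} to $L$ and $d:=\tau(G)+1$, and let $y$ be in the image of the resulting map. Then
\[
X_y:=F_y\cup\bigcup_{v\in Z_y}K_v
\]
is small. So the vertices $v$ with $K_v\subseteq\beta(X_y)$ form a component of $G-Z_y-F_y$ with at least two vertices. By the definition of $F_y$, they all follow one and the same component $A_y$ of $\supp_+(y)$.

Let $y'$ be in the image and close enough to $y$. Then $Z_y\subseteq Z_{y'}$ and $\supp_+(y)\subseteq\supp_+(y')$. Let $A'$ be the component of $\supp_+(y')$ containing $A_y$. As the inequality (\ref{e:follow}) is strict, each vertex that follows $A_y$ with respect to $y$ follows $A'$ with respect to $y'$. Now $X_y\cup X_{y'}$ is small, since $Z_y\subseteq Z_{y'}$. So some clique $K_v$ lies in $\beta(X_y\cup X_{y'})\subseteq\beta(X_y)\cap\beta(X_{y'})$. With respect to $y'$, this vertex $v$ follows both $A'$ and $A_{y'}$. Hence $A_y\subseteq A'=A_{y'}$. Lemma \ref{l:select} gives $\tau(G)\geq d$, a contradiction. This proves (\ref{e:star}).

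Take a tree-decomposition of $G^*$ with bags of size at most $W$, on a rooted tree $T$. For $v\in V$, let $T_v$ be the subtree of nodes whose bag contains all of $K_v$. It is nonempty, as $K_v$ is a clique. For $e\in E$, let $T_e$ be the subtree of nodes whose bag contains $e$. If $v$ is an end of $e$, then $T_e$ meets $T_v$, as $K_v\cup\{e\}$ is a clique. Each node lies in at most $W/M$ of the trees $T_v$ and in at most $W$ of the trees $T_e$.

For each $v\in V$, put a token on the top node of $T_v$. There is a set $R$ of at most $1/\eps$ nodes such that each component of $T-R$ carries at most $\eps n$ tokens. Indeed, repeatedly choose a lowest node whose remaining subtree carries more than $\eps n$ tokens, put it in $R$, and remove that subtree. Let $F_0$ be the set of edges $e$ for which $T_e$ meets $R$. By (\ref{e:W}), $|F_0|\leq W/\eps\leq 38\eps^2n^2$.

Contract each component of $T-R$ to one node. The images of the trees $T_v$ then give a tree-decomposition of $G-F_0$. If $T_v$ meets a component of $T-R$, then it has its token there or contains the top node of that component. So the bags have size at most $W/M+\eps n\leq\tau(G)+19\eps n$.

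Finally, at most $76\eps n$ vertices are incident with more than $\eps n$ edges in $F_0$. Add these vertices to all bags, and let $F$ consist of the edges in $F_0$ incident with none of them.
\end{proof}

From this we derive (\ref{e:compl}), which is not needed in the later sections. The proof is a robust version of the argument by which Joret and Wood \cite{JW} showed $\tw(G)+\tw(\overline G)\geq n-2$.

\begin{corollary}
Each graph $G$ on $n$ vertices satisfies $\tau(G)+\tau(\overline G)\geq n-O(n^{24/25})$.
\end{corollary}

\begin{proof}
Let $F_1$ and $F_2$ be given by Proposition \ref{p:tw} for $G$ and $\overline G$. Let $D\leq 2n^{24/25}$ be the maximum degree of $F:=F_1\cup F_2$, and put $t_1:=\tw(G-F_1)+1$ and $t_2:=\tw(\overline G-F_2)+1$. It suffices to show $n\leq t_1+t_2+9D$.

Let $\Gamma\supseteq G-F_1$ be a chordal graph on $V$ with clique number $t_1$. Let $\Lambda$ be the graph of the pairs that belong neither to $\Gamma$ nor to $F$. So $\Lambda\subseteq\overline G-F_2$. Call a vertex set {\em large} if it spans a matching of $\Lambda$ of size $2D+1$.

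If $X$ spans an edge $ab$ of $\Lambda$, and $Y$ is large and disjoint from $X$, then $\Lambda$ has an edge between $X$ and $Y$. Indeed, some edge $cd$ of the matching in $Y$ is not joined to $\{a,b\}$ by $F$, and $a,c,b,d$ cannot be an induced circuit in $\Gamma$.

Take a tree-decomposition of $\Lambda$ with bags of size at most $t_2$. Direct a tree edge towards one of its sides if the set of vertices occurring only on that side is large. By the above, no edge gets both directions. So some node has no outgoing edge, and if $B$ is its bag, then no component of $\Lambda-B$ is large. If one component has an edge, the union of the others is not large either. So matchings in $\Lambda-B$ have size at most $4D$. Hence $\Lambda$ has a stable set $U$ with $|U|\geq n-t_2-8D$.

All degrees in $\Gamma[U]$ are at least $|U|-1-D$, while (if $U\neq\emptyset$) some degree is at most $t_1-1$. So $|U|\leq t_1+D$, as required.
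\end{proof}

\section{Existence of a subgraph with small boundary}

We turn to (\ref{e:plan})(ii). The point is that a graph with $\tau\leq k$ excludes a minor having only $O(k)$ edges.

\begin{lemma}\label{l:sparse}
For each integer $k\geq 1$ there is a graph $H$ with maximum degree at most $3$, with $O(k)$ vertices, and with $\tau(H)>k$.
\end{lemma}

\begin{proof}
Let $m:=2(k+1)$. On a set of $m$ vertices, choose $200m$ ordered pairs uniformly and independently. They form a graph $H_0$, where loops and repetitions are ignored. As $3^m(1-\frac1{144})^{200m}<1$, we can assume that any two disjoint sets of size at least $m/12$ are joined by an edge.

Apply Lemma \ref{l:cube} to the hyperplane $\sum_vy_v=0$ and $d:=k+1$. Each $y$ in the image has $|Z_y|\leq m/2$. So its positive entries add up to at least $m/4$, and hence $|\supp_+(y)|\geq m/4$. Then $\supp_+(y)$ has a component of size at least $m/12$, since otherwise its components could be divided into two groups of at least $m/12$ vertices each. This component is unique. So it can only grow when $\supp_+(y)$ grows, and Lemma \ref{l:select} gives $\tau(H_0)\geq k+1$.

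Splitting the vertices of $H_0$ into paths, we obtain a graph $H$ with maximum degree at most $3$ and at most $401m$ vertices that has $H_0$ as a minor.
\end{proof}

A {\em separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V$ and with no edge between $X\setminus Y$ and $Y\setminus X$. The next proof is the separator argument of Plotkin, Rao, and Smith \cite{PRS}, applied to a sparse minor instead of a complete one (cf.\ \cite[Section 8]{Kr}).

\begin{lemma}\label{l:sep}
Let $G$ have $n\geq 2$ vertices and $\tau(G)\leq k$, where $k\geq 1$. Then $G$ has a separation $(X,Y)$ with $|X\setminus Y|,|Y\setminus X|\leq\frac34n$ and $|X\cap Y|=O(\sqrt{kn\log n})$.
\end{lemma}

\begin{proof}
The graph $H$ of Lemma \ref{l:sparse} is not a minor of $G$. Put $\alpha:=\sqrt{|V(H)|(\log n)/n}$ and $b:=25(\log n)/\alpha$. If $\alpha>1/100$, take $X=Y=V$. So assume $\alpha\leq 1/100$.

We maintain a partition of $V$ into sets $D,W,R$, starting with $R=V$. The set $D$ has at most $\alpha|D|$ neighbours in $R$. The set $W$ is the union of the branch sets of a minor model of an induced subgraph of $H$, each branch set having size at most $b$. So $|W|\leq 25\alpha n\leq n/4$. As long as $|D|<n/4$, perform the first of the following steps that applies.
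\begin{itemize}
\item[(a)] If some nonempty $U\subseteq R$ with $|U|\leq|R|/2$ has at most $\alpha|U|$ neighbours in $R\setminus U$, move $U$ to $D$.
\item[(b)] If some branch set has no neighbour in $R$, move it to $D$.
\item[(c)] Choose a vertex of $H$ without a branch set, and make a branch set for it out of $R$.
\end{itemize}
Step (c) is possible. Since (a) does not apply, each ball of radius $j:=\lceil 2(\log n)/\alpha\rceil$ in $G[R]$ contains more than half of $R$. So $G[R]$, which is nonempty, has diameter at most $2j$. Since (b) does not apply, any three or fewer branch sets are adjacent to a common connected subset of $R$ of size at most $6j+1\leq b$.

Each step increases $|D|-|R|$. So the process stops, and then $\frac14n\leq|D|\leq\frac34n$. Let $Y:=V\setminus D$, and let $X$ consist of $D$, $W$, and the neighbours of $D$ in $R$. Then $(X,Y)$ is as required, with $|X\cap Y|\leq 26\alpha n$.
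\end{proof}

For $P\subseteq V$, let $\partial P$ be the set of vertices in $P$ with a neighbour outside $P$. We apply separators recursively, as in Frederickson's divisions of planar graphs \cite{Fr}.

\begin{proposition}\label{p:piece}
Let $k$ be large enough, and let $G$ be a nonempty graph with $\tau(G)\leq k$. Then there is a nonempty $P\subseteq V$ with $|P|\leq k^{51/50}$ and $|\partial P|=O(k^{-1/150})\,|P|$.
\end{proposition}

\begin{proof}
Start with $P:=V$, so that $\partial P=\emptyset$. As long as $m:=|P|>k^{51/50}$, apply Lemma \ref{l:sep} to $G[P]$. Since $m/k\geq m^{1/51}$ and $k$ is large, the separation satisfies $|X\cap Y|\leq(k/m)^{1/3}m$. Hence $\frac14m\leq|X|,|Y|\leq\frac45m$. Moreover,
\[
|\partial X|+|\partial Y|\leq|\partial P|+2|X\cap Y|\quad\text{and}\quad|X|+|Y|\geq m.
\]
So we can replace $P$ by one of $X$ and $Y$, while increasing $|\partial P|/|P|$ by at most $2(k/m)^{1/3}$. The successive values of $m$ decrease geometrically and exceed $k^{51/50}$. So these increases add up to $O(k^{-1/150})$.
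\end{proof}

\section{Existence of a reducible set}

A graph of tree-width about $k$ with a small boundary need not have a vertex of degree about $k$ outside that boundary. In the $k$th power of a long path, for instance, all vertices away from the two ends have degree $2k$. However, after cutting this graph anywhere in the middle, we can colour it greedily from both ends. We will use many disjoint cuts, each with its own share of the colours.

Call a nonempty set $C$ of vertices {\em $(g,\Delta)$-reducible} if there are pairwise disjoint, possibly empty, subsets $T_1,\ldots,T_g$ of $C$ such that for each $i$:
\begin{equation}\label{e:red}
\begin{array}{l}
\text{$C\setminus T_i$ has an ordering in which each vertex has at most $\Delta$ neighbours}\\
\text{that precede it or lie outside $C$.}
\end{array}
\end{equation}
The next lemma justifies the name. It uses random splitting of the colours, as in Alon \cite{Al}.

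\begin{lemma}\label{l:extend}
Let $C$ be $(g,\Delta)$-reducible in $G$, with $g\geq 2$. Let each vertex of $G$ have a list of $K$ colours, where
\begin{equation}\label{e:gap}
\frac Kg-\frac{\Delta}{g-1}>2\sqrt{K\log(2g|C|)}.
\end{equation}
Then each proper colouring of $G-C$ from the lists extends to $G$.
\end{lemma}

\begin{proof}
Let $\xi:=\sqrt{K\log(2g|C|)}$. For $v\in C$, let $a_v$ be its number of neighbours outside $C$, and delete their colours from the list of $v$. Independently, give each colour a uniformly random label in $\{1,\ldots,g\}$, and give each $v\in C$ a uniformly random label among those $i$ with $v\notin T_i$. So a vertex gets any given label with probability at most $1/(g-1)$.

For each $i$ and each $v\in C\setminus T_i$ we require two things. First, more than $(K-a_v)/g-\xi$ colours in the list of $v$ have label $i$. Second, fewer than $(\Delta-a_v)/(g-1)+\xi$ of the neighbours preceding $v$ in the $i$th ordering have label $i$. Each of these numbers is a sum of at most $K$ independent $0,1$ variables. So by Hoeffding's inequality, each requirement fails with probability at most $e^{-2\xi^2/K}=(2g|C|)^{-2}$. Hence some labelling satisfies all of them.

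By (\ref{e:gap}), the first number then exceeds the second. So for each $i$, the vertices with label $i$ can be coloured greedily, along the $i$th ordering, by colours with label $i$.
\end{proof}

\begin{proposition}\label{p:red}
Let $t\geq 1$ and $q\geq 3$ be integers, and let $\Gamma$ be a graph on a nonempty set $P$, with $\tw(\Gamma)<t$. Let $S\subseteq P$ satisfy $13q^{q+1}|S|\leq|P|$. Then some subset of $P\setminus S$ is $(q-1,\,t+3t/q)$-reducible in $\Gamma$.
\end{proposition}

\begin{proof}
We can assume that each vertex outside $S$ has degree more than $t+t/q$, since otherwise a single vertex will do, with all $T_i$ empty.

Take a rooted tree-decomposition of $\Gamma$ with bags of size at most $t$. By splitting and contracting nodes, arrange that each node is the top node of exactly one vertex, and identify the node with that vertex. This gives a rooted tree $\mathcal T$ on $P$ such that each edge of $\Gamma$ joins a vertex to one of its ancestors. We count each vertex among its own ancestors and descendants. Let $B(v)$ consist of $v$ and those ancestors of $v$ that are adjacent in $\Gamma$ to a descendant of $v$. It is contained in the bag at $v$, so $|B(v)|\leq t$.

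\medskip\noindent
{\em Finding a long path.}
Let $\mathcal T'$ be the subtree of vertices that have a descendant outside $S$. A leaf of $\mathcal T'$ (a vertex without children in $\mathcal T'$) lies outside $S$ and has all its other descendants in $S$. By the degree assumption, there are more than $t/q$ of these. So $S\neq\emptyset$, and $\mathcal T'$ has at most $s:=q|S|/t$ leaves. Hence at most $2s$ vertices of $\mathcal T'$ do not have exactly one child in $\mathcal T'$. The remaining vertices of $\mathcal T'$ form at most $2s$ descending paths.

Let $m:=3tq^q+1$. Then $\mathcal T'$ has at least $|P|-|S|\geq 12q^{q+1}|S|\geq 3sm$ vertices. So these paths contain at least $s$ disjoint subpaths with $m$ vertices each. Charge each vertex in $S$ to its lowest ancestor in $\mathcal T'$. For one of the subpaths, say $v_1,\ldots,v_m$ from top to bottom, the set $S_0$ of vertices charged to it satisfies
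\begin{equation}\label{e:S0}
|S_0|\leq|S|/s=t/q.
\end{equation}
Note that $S_0$ contains each $v_j$ that belongs to $S$.

Put $B_j:=B(v_j)$, and $I(u):=\{j\mid u\in B_j\}$ for $u\in P$. Each $I(u)$ is an interval of integers, and $I(v_j)$ starts at $j$. For $u$ not on the path, $I(u)$ is empty or starts at $1$. Moreover,
\begin{equation}\label{e:meet}
\text{if $m\notin I(v_j)$ and $u\notin S_0$ is adjacent to $v_j$, then $I(u)\cap I(v_j)\neq\emptyset$.}
\end{equation}
Indeed, if $u$ is an ancestor of $v_j$, then $u\in B_j$. Otherwise $u$ is a descendant of $v_j$ but not of $v_m$. As $u\notin S_0$, we then have $u=v_l$ for some $l>j$, and $v_j\in B_l$.

\medskip\noindent
{\em Choosing the cuts.}
Divide $[1,m]$ into $q$ equal parts, by points $p_0<p_1<\cdots<p_q$. If
\[
|B_{p_i}\cap B_{p_{i+1}}|>|B_{p_0}\cap B_{p_q}|+t/q
\]
for some $i$, pass to the interval $[p_i,p_{i+1}]$ and divide it in the same way. As $|B_j|\leq t$ for all $j$, this can happen at most $q-1$ times. So we end with integers $p_0<\cdots<p_q$, at least $3t$ apart, such that for each $i<q$:
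\begin{equation}\label{e:long}
\text{at most $t/q$ vertices $u$ satisfy $\{p_i,p_{i+1}\}\subseteq I(u)$ and $\{p_0,p_q\}\not\subseteq I(u)$.}
\end{equation}
Call $p_0,\ldots,p_q$ the {\em marks}.

Let $C$ be the set of those $v_j\notin S$ for which $I(v_j)$ lies strictly between $p_0$ and $p_q$ and contains at most one mark. Then $C\neq\emptyset$: there are at least $3t-1$ vertices $v_j$ with $p_0<j<p_1$, and at most $t+t/q$ of them belong to $B_{p_1}\cup S_0$. The sets $T_i:=C\cap B_{p_i}$, for $i=1,\ldots,q-1$, are pairwise disjoint.

\medskip\noindent
{\em The orderings.}
Fix $i\in\{1,\ldots,q-1\}$. In $C\setminus T_i$, first take the vertices whose interval lies to the left of $p_i$, by increasing left end. Then take the others, by decreasing right end, breaking ties arbitrarily.

Let $v\in C\setminus T_i$, with $I(v)$ to the left of $p_i$. We count the neighbours $u$ of $v$ that precede $v$ or lie outside $C$. By (\ref{e:S0}), at most $t/q$ of them are in $S_0$. For at most $t$ of them, $I(u)$ contains the left end of $I(v)$.

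Consider any other such $u$. By (\ref{e:meet}), $I(u)$ starts within $I(v)$, after the left end of $I(v)$. So $u$ does not precede $v$, and hence $u\notin C$. As $I(u)$ starts strictly between $p_0$ and $p_i$, the vertex $u$ is on the path, and therefore $u\notin S$. So $u\notin C$ implies that $I(u)$ contains at least two marks (if it contains $p_q$, it also contains $p_i$). The first two marks in $I(u)$ are consecutive, say $p_l$ and $p_{l+1}$. Since $I(u)$ starts in $I(v)$, which contains at most one mark, there are at most two possible values of $l$. As $p_0\notin I(u)$, (\ref{e:long}) leaves at most $2t/q$ possibilities for $u$. The total is at most $t+3t/q$.

If $I(v)$ lies to the right of $p_i$, argue with right ends. For the neighbours $u$ in the last class, $I(u)$ now ends within $I(v)$, so strictly between $p_i$ and $p_q$, and $u\notin C$. Either $I(u)$ contains both $p_0$ and $p_i$, or it starts after $p_0$, in which case $u$ is on the path and outside $S$. In both cases $I(u)$ contains at least two marks. Applying (\ref{e:long}) to its last two marks gives the same bound. This proves (\ref{e:red}).
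\end{proof}

\section{Theorem and proof}

It remains to combine the three parts of (\ref{e:plan}).

\begin{theorem}
There is a constant $c$ such that for each integer $k\geq 3$, each graph $G$ with $\sigma(G)\leq k$ satisfies
\[
\chi(G)\leq\chi_\ell(G)\leq k+c\,\frac{k\log\log k}{\log k}.
\]
The same holds under the weaker assumption $\tau(G)\leq k$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:sigma}, it suffices to consider graphs with $\tau(G)\leq k$. We can assume that $k$ exceeds a large constant $k_0$, since the smaller values then follow by increasing $c$. Put
\[
q:=\Big\lfloor\frac{\log k}{200\log\log k}\Big\rfloor,\qquad
t:=\lceil k+95k^{49/50}\rceil,\qquad
K:=\Big\lceil\Big(1+\frac{10}q\Big)k\Big\rceil.
\]
We show by induction on $|V|$ that $G$ can be coloured from any lists of size $K$. This is trivial if $V=\emptyset$.

Let $P$ be as in Proposition \ref{p:piece}. Since $q^{q+1}\leq k^{1/200}\log k$, we have $13q^{q+1}|\partial P|\leq|P|$. Moreover, $\tau(G[P])\leq k$ and $|P|^{24/25}\leq k^{49/50}$. So by Proposition \ref{p:tw}, $G[P]$ has a set $F$ of edges, at most $k^{49/50}$ at each vertex, such that $\Gamma:=G[P]-F$ has tree-width less than $t$.

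By Proposition \ref{p:red}, some $C\subseteq P\setminus\partial P$ is $(q-1,\,t+3t/q)$-reducible in $\Gamma$. The vertices in $C$ have no neighbours outside $P$. Hence $C$ is $(q-1,\Delta)$-reducible in $G$, where
\[
\Delta:=t+\frac{3t}q+k^{49/50}\leq\Big(1+\frac4q\Big)k.
\]
For $g=q-1$, the left-hand side of (\ref{e:gap}) is at least
\[
\frac{k}{q-2}\left(\Big(1+\frac{10}q\Big)\Big(1-\frac1{q-1}\Big)-1-\frac4q\right)\geq\frac{4k}{q^2},
\]
while the right-hand side is $O(\sqrt{k\log k})$, as $|C|\leq k^{51/50}$. So (\ref{e:gap}) holds. By induction, $G-C$ can be coloured from its lists, and by Lemma \ref{l:extend} this colouring extends to $G$.
\end{proof}

\end{document}
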